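\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\ts}{\theta^*}
\newcommand{\td}{\theta^\dagger}
\newcommand{\eopt}{\epsilon_{\mathrm{OPT}}}
\newcommand{\elpt}{\epsilon_{\mathrm{LPT}}}
\newcommand{\es}{\epsilon_*}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\en}[1]{\|#1\|_{\mathcal{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Err}{Err}

\title{The exact local geometry of testing in ellipses:\\ Sharp constants at every null vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
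\maketitle

\begin{abstract}
We consider testing whether the mean of a Gaussian vector with noise level $\sigma$ equals a given point of an ellipse, against the points of the ellipse at distance at least $\epsilon$ from it. Wei and Wainwright bounded the local minimax testing radius by localized Kolmogorov widths. Their bounds need not match, and their lower bound vanishes on the boundary. We show that the squared radius at total error $\rho$ equals the value of an explicit convex program, up to an additive term $C\sigma^2\log(2/\rho)$ with $C$ universal. This holds for every ellipse, null vector, noise level and $\rho\in(0,1)$, so it gives the sharp constant whenever the radius is of larger order than the parametric one. The optimal test adds a one-sided linear statistic to a quadratic one. At smooth boundary points of a Sobolev ellipse of smoothness $\alpha$, the squared radius has order $(\sigma^2)^{\frac{8\alpha+1}{8\alpha+2}}$, and we show that linear projection tests, and hence the Kolmogorov width bound, can lose a power of $\sigma$ there. Finally, the same program determines the local radius up to universal factors at every point of every quadratically convex orthosymmetric set.
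\end{abstract}

\section{Introduction}

The difficulty of a testing problem often depends on which null hypothesis is being tested. A global minimax analysis reports only the hardest null, whereas a local analysis describes the difficulty as a function of the null. Valiant and Valiant~\cite{VV} carried out such an analysis for discrete distributions, and Balakrishnan and Wasserman~\cite{BW} did so for densities.

In this paper we study the local problem for a Gaussian mean that lies in an ellipse. The center of the ellipse is well understood. Ingster~\cite{Ing} found the rates for Sobolev ellipses, and Ermakov~\cite{Erm} found sharp asymptotics under conditions on the semi-axes; see also the book~\cite{IS}. Baraud~\cite{Bar} gave non-asymptotic bounds for general ellipses that match up to constants, and Kim~\cite{Kim} determined the dependence on the two error probabilities for Sobolev ellipses, again up to constants. Li and Neykov~\cite{LN} obtained the rate at the center of any quadratically convex orthosymmetric set. For an arbitrary set of alternatives, Abdalla, Paouris and Vershynin~\cite{APV} and Zheng and Wang~\cite{ZW} express the detection threshold, up to a constant factor in amplitude, as an optimization over all prior distributions. That optimization must still be solved for each set, and it does not give sharp constants.

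The study of general null vectors in an ellipse is due to Wei and Wainwright~\cite{WW}, whose paper is the closest to ours. They proved upper and lower bounds in terms of localized Kolmogorov widths, and found null vectors at which testing is much easier than at the center. Their bounds agree in important examples but, as noted in~\cite{LN}, are not guaranteed to agree in general. We determine the local radius at every null vector, including its leading constant.

\subsection{Some motivating examples}

The existing bounds say least when the null lies on the boundary. The following examples show how such nulls arise.

\begin{example}[\textbf{Goodness of fit under a roughness budget}]
A function $f$ is observed in white noise, and we test $f=f^*$ against alternatives that are no rougher than $f^*$, say $\int (f'')^2\le\int (f^{*\prime\prime})^2$. For periodic functions of mean zero, this constraint is an ellipse in the Fourier coefficients, and $f^*$ lies on its boundary.
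\end{example}

\begin{example}[\textbf{Validating a kernel regression fit}]
Let $f^*$ be a least-squares fit over the unit ball of a reproducing kernel Hilbert space. We use fresh responses at the same design points to test whether $f^*$ is the regression function. Diagonalizing the kernel matrix gives an ellipse, and the null is on its boundary whenever the norm constraint was active in the fit.
\end{example}

\subsection{Problem formulation}

Let $\mu_1\ge\dots\ge\mu_d>0$ and $M=\diag(1/\mu_1,\dots,1/\mu_d)$. Write $\en{\theta}^2=\theta^TM\theta$ and $\El=\{\theta\in\R^d:\en{\theta}\le1\}$. We observe $y\sim N(\theta,\sigma^2I_d)$ with $\sigma$ known, and for a given $\ts\in\El$ we test
\[
\mathcal H_0:\ \theta=\ts\qquad\text{versus}\qquad \mathcal H_1:\ \theta\in\El,\ \|\theta-\ts\|_2\ge\epsilon .
\]
As in~\cite{WW}, the uniform error of a test $\psi:\R^d\to\{0,1\}$ and the \emph{local minimax testing radius} at level $\rho\in(0,1)$ are
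\[
\Err(\psi;\epsilon)=\E_{\ts}[\psi]+\sup_{\theta\in\mathcal H_1}\E_\theta[1-\psi],
\qquad
\eopt=\inf\big\{\epsilon>0:\ \inf_\psi\Err(\psi;\epsilon)\le\rho\big\}.
\]
A supremum over an empty alternative is zero. Let $\Pb$ be the standard normal upper tail, and define $z>0$ by
\begin{equation}\label{eq:z}
2\Pb(z/2)=\rho .
\end{equation}
Two means can be told apart with total error $\rho$ exactly when their distance is at least $\sigma z$. With $D=\max_{\theta\in\El}\|\theta-\ts\|_2$, convexity therefore gives
\begin{equation}\label{eq:trivial}
\min\{D,\sigma z\}\le\eopt\le D .
\end{equation}
The letters $c,C$ denote positive universal constants that may change from line to line. Unless stated otherwise, $\asymp$ means equality up to universal factors. For instance, $1+z^2\asymp\log(2/\rho)$.

\subsection{Overview of our results}

We define a critical radius $\es$ by a convex program with two constraints, and prove that
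\begin{equation}\label{eq:main}
\big|\eopt^2-\es^2\big|\le C\sigma^2\log(2/\rho)
\end{equation}
with no condition on $(d,\mu,\ts,\sigma,\rho)$. To our knowledge, an additive bound of this kind is new even at $\ts=0$. It has a simple geometric consequence. Up to constants, testing at $\ts$ is as hard as testing at the center of a shrunken ellipse, where the shrinkage is set by the deepest point within distance $\sigma z$ of $\ts$. The relevant neighborhood of the null thus has the size of the noise, which can be much smaller than the testing radius.

Section~\ref{sec:back} gives background and defines $\es$. Section~\ref{sec:main} states the two halves of~\eqref{eq:main}, their consequences, and an extension beyond ellipses. The proofs are in Section~\ref{sec:proofs}, with three probabilistic lemmas proved in the appendices.

\section{Background}\label{sec:back}

\subsection{Projection tests and Kolmogorov widths}\label{sec:lpt}

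A \emph{linear projection test} rejects when $\|\Pi(y-\ts)\|_2$ exceeds a threshold, where $\Pi$ is a nonzero orthogonal projection. Define $\elpt$ as $\eopt$, but with the infimum restricted to these tests.

Let $k(\epsilon)$ be the least $k\ge1$ such that $(\El-\ts)\cap\{\|\Delta\|_2\le\epsilon\}$ has Kolmogorov $k$-width at most $\epsilon/\sqrt2$, meaning that it lies within that distance of a $k$-dimensional subspace. Theorem~1 of~\cite{WW} bounds $\elpt$ by the least $\epsilon$ with $\epsilon^2\ge8\rho^{-1/2}\sigma^2\sqrt{k(\epsilon)}$. Theorem~2 of~\cite{WW} is a lower bound at $\rho=1/2$. It uses a critical dimension defined with different constants, and it is capped by a term that is zero when $\en{\ts}=1$. Our proofs use neither theorem.

\subsection{A convex program}

Define the \emph{critical radius} by
\begin{equation}\label{eq:prog}
\es^2=\max_{m\in\R^d,\ v\in\R_+^d}\Big\{\sum_{i=1}^dv_i\ :\ \en{\ts+m}^2+\sum_{i=1}^d\frac{v_i}{\mu_i}\le1,\quad \frac{\|m\|_2^2}{\sigma^2}+\frac{\|v\|_2^2}{2\sigma^4}\le z^2\Big\}.
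\end{equation}
One may think of a random alternative with mean $\ts+m$ and coordinate variances $v_i$. The first constraint keeps it in the ellipse on average, and the second limits what linear and quadratic statistics can detect. At $\ts=0$ we may take $m=0$, which gives the classical extremal problem of~\cite{Erm,IS}. At other nulls, the alternative can spend part of the budget $z^2$ on a step into the interior, and so gain room for the variances.

The room gained is measured by the \emph{slack function}
\[
R(t)=1-\min_{\|\theta-\ts\|_2\le t}\en{\theta}^2,\qquad t\ge0 .
\]
It is concave and non-decreasing, with values in $[0,1]$. Moving from $\ts$ straight towards the origin, and using $\|\ts\|_2\le\sqrt{\mu_1}$, gives
\begin{equation}\label{eq:Rlow}
R(t)\ge\min\{1,t/\sqrt{\mu_1}\}.
\end{equation}
Put $F(r,q)=\max\{\sum_iv_i:\ v\ge0,\ \sum_iv_i/\mu_i\le r,\ \|v\|_2\le q\}$. Optimizing first over $m$ shows that
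\begin{equation}\label{eq:oneD}
\es^2=\max_{0\le t\le z}F\Big(R(\sigma t),\ \sigma^2\sqrt{2(z^2-t^2)}\Big).
\end{equation}

\section{Main results and their consequences}\label{sec:main}

\subsection{Upper bound on the local minimax testing radius}

\begin{theorem}\label{thm:up}
For every ellipse $\El$, every $\ts\in\El$, every $\sigma>0$ and every $\rho\in(0,1)$,
\[
\eopt^2\le\es^2+C\sigma^2(1+z^2).
\]
\end{theorem}
\noindent The proof is in Section~\ref{sec:pfup}.

\paragraph{Structure of the optimal test:}
Rescale so that $\sigma=1$, and put $x=y-\ts$.
\begin{itemize}
\item Solve~\eqref{eq:prog}, and let $\kappa$ be the multiplier of its first constraint. Set $w_i=(1-\kappa/\mu_i)_+$ and $b=-2\kappa M(\ts+m)$. The vectors $m$ and $b$ turn out to be multiples of one unit vector $u$.
\item With $A=I-\diag(w)$, form the matrix
\begin{equation}\label{eq:W}
W=\diag(w)+\frac{Auu^TA}{u^TAu},
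\end{equation}
omitting the second term if $Au=0$. Put $s^2=\|b\|_2^2+2\|W\|_F^2$.
\item With $C_1$ the constant in Lemma~\ref{lem:quant} below, reject when
\begin{equation}\label{eq:test}
T:=x^TWx-\tr W+\ip{b}{x}\ \ge\ zs/2+C_1(1+z^2).
\end{equation}
\end{itemize}
The weights $w_i$ have the form found by Ermakov~\cite{Erm}, and the linear term detects a step into the interior. The rank-one term in~\eqref{eq:W} controls the variance of $T$ under the alternative. The general idea of designing linear-plus-quadratic tests by convex programming appears in Juditsky and Nemirovski~\cite{JN}.

\subsection{Lower bound on the local minimax testing radius}

\begin{theorem}\label{thm:low}
For every ellipse $\El$, every $\ts\in\El$, every $\sigma>0$ and every $\rho\in(0,1)$,
\[
\eopt^2\ge\es^2-C\sigma^2(1+z^2).
\]
\end{theorem}
\noindent The proof is in Section~\ref{sec:pflow}. The two theorems together give~\eqref{eq:main}.

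\paragraph{Remarks:}
First, $\eopt/\es\to1$ along any sequence of problems with $\es^2/(\sigma^2\log(2/\rho))\to\infty$. The order of the remainder cannot be reduced for any $\rho\le1/2$. Indeed, take $d=1$ and $\ts=\sqrt{\mu_1}=\sigma z/2$. Then $\eopt^2=\sigma^2z^2$ by~\eqref{eq:trivial}, while $\es^2\le\sigma^2z^2/4$, and $z\ge1$.

Second, both theorems remain true when the type I and type II errors are prescribed separately as $\rho_0,\rho_1\in(0,1/4]$, with $z=\Pb^{-1}(\rho_0)+\Pb^{-1}(\rho_1)$. We prove this in Section~\ref{sec:presc}.

Third, the proof moves to an interior point and then perturbs orthogonally to the normal vector there. This device is taken from~\cite{WW}, where the step has length of order $\epsilon$. Here the step has length at most $\sigma z$, so that it can be made part of the prior.

\begin{example}[\textbf{The boundary of a ball}]
Let $\mu_j=r^2$ for all $j$, with $r\ge\sigma z$, and let $\|\ts\|_2=r$. By~\eqref{eq:oneD}, $\es^2$ is the maximum over $t\in[0,z]$ of $\min\{2r\sigma t-\sigma^2t^2,\ \sigma^2\sqrt{2d(z^2-t^2)}\}$. Dropping $\sigma^2t^2$ changes this by at most $\sigma^2z^2$, so
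\[
\eopt^2=\sigma^2z\Big(\frac{\sigma^2}{4r^2}+\frac1{2d}\Big)^{-1/2}+O\big(\sigma^2(1+z^2)\big).
\]
The leading term is close to the chi-squared value $\sigma^2z\sqrt{2d}$ when $r\gg\sigma\sqrt d$, and to the dimension-free value $2r\sigma z$ when $r\ll\sigma\sqrt d$.
\end{example}

\subsection{Some consequences of our results}

\subsubsection{A closed form for the rate}

\begin{corollary}\label{cor:rate}
For every ellipse, every $\ts\in\El$, every $\sigma>0$ and every $\rho\in(0,1/2]$,
\[
\eopt^2\asymp\max_{1\le k\le d}\ \min\Big\{R(\sigma z)\,\mu_k,\ \ \sigma^2\big(z\sqrt k+z^2\big)\Big\}.
\]
\end{corollary}
\noindent The proof is in Section~\ref{sec:pfrate}. At the center we have $R\equiv1$, and for fixed $\rho$ we recover Baraud's rate~\cite{Bar}. In general, testing at $\ts$ in $\El$ is as hard as testing at zero in $\sqrt{R(\sigma z)}\,\El$.

\subsubsection{Sharp constants for Sobolev ellipses}

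In the next two corollaries we fix $\alpha>1/2$ and $\rho$, take $\mu_j=j^{-2\alpha}$, and let $\sigma\to0$ with $d\ge\sigma^{-4}$. Implied constants may depend on $(\alpha,\rho)$.

\begin{corollary}\label{cor:sob}
Let $c_\alpha=(4\alpha+1)^{2\alpha+1}/(2\alpha+1)^{2\alpha}$. Uniformly over $\ts\in\El$,
\begin{equation}\label{eq:sob}
\eopt^2=(1+o(1))\Big\{c_\alpha\,\sigma^{8\alpha}\max_{0\le t\le z}R(\sigma t)\,(z^2-t^2)^{2\alpha}\Big\}^{\frac1{4\alpha+1}}
\asymp\big\{R(\sigma)\,\sigma^{8\alpha}\big\}^{\frac1{4\alpha+1}}.
\end{equation}
\end{corollary}
\noindent The proof is in Section~\ref{sec:pfsob}. For $\ts=0$ this is Ermakov's constant.

For the extremal vector $\ts=(\sqrt{\mu_j}-\tau)e_j$ with $0\le\tau\le\sqrt{\mu_j}$, we have $R(t)=1-(1-j^\alpha(\tau+t))_+^2$. Hence
\[
\eopt^2\asymp\big\{\min\{1,\ j^\alpha(\tau+\sigma)\}\,\sigma^{8\alpha}\big\}^{\frac1{4\alpha+1}} .
\]
Wei and Wainwright treated the case $\tau\asymp\eopt$, in which this formula reduces to their rate $(\sigma^2j^{1/4})^{\frac{8\alpha}{8\alpha+1}}$. The problem continues to get easier until $\tau$ falls to the order of $\sigma$.

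\subsubsection{Testing on the boundary}

\begin{corollary}\label{cor:bdry}
\textup{(a)} Let $\ts$ be a fixed vector with finitely many nonzero coordinates and $\en{\ts}=1$. Then
\[
\eopt^2=(1+o(1))\,z\,\Big\{2\sqrt{4\alpha+1}\,\Big(\frac{4\alpha}{2\alpha+1}\Big)^{2\alpha}\|M\ts\|_2\Big\}^{\frac1{4\alpha+1}}(\sigma^2)^{\frac{8\alpha+1}{8\alpha+2}} .
\]
No null vector in $\El$ has a radius of smaller order.

\noindent\textup{(b)} If $\ts=e_1$ and $\rho\le1/2$, then $\elpt^2\ge9^{-\alpha}(\sigma^2)^{\frac{8\alpha}{8\alpha+1}}$ for all small $\sigma$. Consequently
\[
\elpt^2/\eopt^2\gtrsim\sigma^{-\frac1{(4\alpha+1)(8\alpha+1)}} .
\]
\end{corollary}
\noindent The proof is in Section~\ref{sec:pfbdry}. Thus linear projection tests are not locally minimax at every null. Since the Kolmogorov width formula of Section~\ref{sec:lpt} is an upper bound on $\elpt$, it does not characterize $\eopt$ on the whole ellipse.

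\subsection{Beyond ellipses}

Write $\theta^2$ for the coordinatewise square of $\theta$. Following Donoho, Liu and MacGibbon~\cite{DLM}, a compact convex set $K\subset\R^d$ is \emph{quadratically convex and orthosymmetric} if it is invariant under sign changes of the coordinates and $K^2=\{\theta^2:\theta\in K\}$ is convex. Examples are boxes, weighted $\ell_p$-balls with $p\ge2$, and intersections of these. Define $\eopt$ and $D$ with $K$ in place of $\El$, so that~\eqref{eq:trivial} still holds. Define $\es$ by replacing the first constraint in~\eqref{eq:prog} with $(\ts+m)^2+v\in K^2$. For $K=\El$ nothing changes.

\begin{theorem}\label{thm:qco}
For every such $K$, every $\ts\in K$, every $\sigma>0$ and every $\rho\in(0,1/2]$,
\begin{equation}\label{eq:qco}
\eopt^2\asymp\es^2+\min\{D^2,\sigma^2z^2\}.
\end{equation}
\end{theorem}
\noindent The proof is in Section~\ref{sec:pfqco}. For $\ts=0$ and fixed $\rho$, the rate was obtained in~\cite{LN}.

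\section{Proofs of main results}\label{sec:proofs}

Except in Sections~\ref{sec:pfsob} and~\ref{sec:pfbdry}, we rescale so that $\sigma=1$. We write $V=\es^2$, $x=y-\ts$ and $\Delta=\theta-\ts$.

For lower bounds, we use that the uniform error of a test is at least its total error against any mixture of alternatives. If the likelihood ratio of the mixture has second moment $S_2$ under the null, then by standard inequalities~\cite[Chapter~2]{Tsy} this total error is at least
\begin{equation}\label{eq:chi}
\max\Big\{1-\tfrac12\sqrt{S_2-1},\ \ \frac1{2S_2}\Big\}.
\end{equation}
This bound loses constant factors. For Theorems~\ref{thm:up} and~\ref{thm:low} we use instead the following form of Cram\'er's tilting argument, proved in Appendix~\ref{app:tilt}.

\begin{lemma}\label{lem:tilt}
There are universal constants $c_0,C_0>0$ with the following property. Let $h\ge0$ and $s>0$, and let $\Lambda(t)=\log\E e^{tS}$ be finite on an open interval containing $[0,h]$. Suppose that
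\begin{enumerate}
\item[(i)] $|\Lambda''(t)-s^2|\le\delta s^2$ for all $t\in[0,h]$, where $\delta\le c_0$;
\item[(ii)] under the tilted law $d\Prob_h=e^{hS-\Lambda(h)}d\Prob$, the variable $(S-\Lambda'(h))/\sqrt{\Lambda''(h)}$ is within Kolmogorov distance $\eta$ of $N(0,1)$, where $\eta(1+hs)\le c_0$.
\end{enumerate}
Then
\[
\Pb\big(hs+C_0(\delta hs+\eta)\big)\le\Prob[S\ge\Lambda'(h)]\le\Pb\big(hs-C_0(\delta hs+\eta)\big).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:up}}\label{sec:pfup}

The first ingredient says that Gaussian quadratic forms have normal quantiles up to an additive error that does not depend on their variance. It is proved in Appendix~\ref{app:quant}.

\begin{lemma}\label{lem:quant}
Let $g\sim N(0,I_d)$ and $a\in\R^d$, and let $W$ be symmetric with operator norm at most one. Put $S=g^TWg-\tr W+\ip ag$, which has variance $s^2=2\|W\|_F^2+\|a\|_2^2$. For a universal constant $C_1$ and all $t\ge0$,
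\[
\Prob\big[S\ge st+C_1(1+t^2)\big]\le\Pb(t).
\]
The same bound holds for $-S$.
\end{lemma}

\subsubsection{From a quadratic inequality to a test}

The next lemma applies to any parameter set, and we use it again for Theorem~\ref{thm:qco}.

\begin{lemma}\label{lem:cert}
Let $w\in[0,1]^d$ and $\tau\in\R$, and let $m,b$ be multiples of a unit vector $u$. Suppose that every $\theta$ in the parameter set satisfies
\begin{equation}\label{eq:cert}
\sum_i(1-w_i)(\Delta_i-m_i)^2\le\tau+\ip b\Delta .
\end{equation}
Put $s_0^2=\|b\|_2^2+2\|w\|_2^2$. Then the test defined by~\eqref{eq:W} and~\eqref{eq:test} has uniform error at most $\rho$ whenever $\epsilon^2\ge\tau+zs_0+C(1+z^2)$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the rank-one term in~\eqref{eq:W} lies between $0$ and $A$ in the semidefinite order. Hence $0\preceq I-W\preceq A\preceq I$ and $\|W\|_F\le\|w\|_2+1$, so that $s\le s_0+\sqrt2$. Also $Wu=u$, which gives $(I-W)m=0$ and $Wb=b$. Therefore
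\[
\Delta^T(I-W)\Delta=(\Delta-m)^T(I-W)(\Delta-m)\le(\Delta-m)^TA(\Delta-m)\le\tau+\ip b\Delta .
\]
Under $\theta$, the mean of $T$ thus satisfies
\begin{equation}\label{eq:mean}
\lambda:=\Delta^TW\Delta+\ip b\Delta\ge\|\Delta\|_2^2-\tau .
\end{equation}
Writing $x=\Delta+g$, we have $T-\lambda=g^TWg-\tr W+\ip{b+2W\Delta}{g}$. Since $Wb=b$ and $W^2\preceq W$, the variance of $T$ is
\[
p^2=s^2+4\ip b\Delta+4\|W\Delta\|_2^2\le s^2+4\lambda .
\]

Put $Q=C_1(1+z^2)$. By Lemma~\ref{lem:quant}, the type I error is at most $\Pb(z/2)=\rho/2$. By the same lemma, the type II error at $\theta$ is at most $\rho/2$ provided that $\lambda-z(p+s)/2\ge2Q$. Suppose that $\|\Delta\|_2^2\ge\tau+zs_0+\sqrt2z+3z^2+4Q$. By~\eqref{eq:mean}, $\lambda=zs+\zeta$ with $\zeta\ge3z^2+4Q$. Then $p\le s+2z+2\sqrt\zeta$, and so
\begin{equation}\label{eq:margin}
\lambda-z(p+s)/2\ge\zeta-z^2-z\sqrt\zeta\ge(\zeta-3z^2)/2\ge2Q,
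\end{equation}
as required.
\end{proof}

\subsubsection{Main portion of proof}

The program~\eqref{eq:prog} is convex with a compact feasible set. It is strictly feasible: take $m$ to be a small negative multiple of $\ts$, and $v$ small and positive. So there are an optimum $(m,v)$ and Karush--Kuhn--Tucker multipliers $\kappa,\nu\ge0$ for the two constraints. With $\td=\ts+m$, stationarity reads
\[
w_i:=(1-\kappa/\mu_i)_+=\nu v_i,\qquad b:=-2\kappa M\td=2\nu m,
\]
and $w_i=1-\kappa/\mu_i$ whenever $v_i>0$. Complementary slackness for the second constraint gives $s_0=2\nu z$ and
\[
\ip bm+\ip wv=\nu\big(2\|m\|_2^2+\|v\|_2^2\big)=2\nu z^2=zs_0 .
\]
For the first constraint it gives
\[
\kappa\big(1-\en{\td}^2\big)=\kappa\sum_iv_i/\mu_i=V-\ip wv .
\]
Now let $\theta\in\El$. Since $1-w_i\le\kappa/\mu_i$ and $\Delta-m=\theta-\td$,
\begin{align*}
\sum_i(1-w_i)(\Delta_i-m_i)^2\le\kappa\en{\theta-\td}^2
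&=\kappa\big(\en{\theta}^2-\en{\td}^2\big)+\ip b{\Delta-m}\\
&\le V-\ip wv-\ip bm+\ip b\Delta .
\end{align*}
This is~\eqref{eq:cert} with $\tau=V-zs_0$, and Lemma~\ref{lem:cert} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:low}}\label{sec:pflow}

Let $(m,v)$ be optimal in~\eqref{eq:prog}, and put $\td=\ts+m$. Any two entries of $v$ sum to at most $\sqrt2\|v\|_2\le2z$. We may therefore assume that $d\ge3$ and that $v_i>0$ for some $i\ge3$, since otherwise $V\le2z$ and there is nothing to prove.

\paragraph{Shrinking the variances:}
Let $L=L_0(1+z^{-2})$, where $L_0\ge1$ is a large universal constant. For $1\le i\le d-2$, set
\[
a_i=\frac{v_{i+2}}{1+Lv_{i+2}}\in[0,1],\qquad\text{and let}\quad \gamma=\sum_ia_i^3>0 .
\]
Since $v_{i+2}-a_i\le Lv_{i+2}^2$ and $\|v\|_2^2\le2z^2$,
\begin{equation}\label{eq:energy}
\sum_ia_i\ge V-2z-2L_0(1+z^2).
\end{equation}
Since $v_{i+2}=a_i/(1-La_i)\ge a_i(1+La_i)$, we also have
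\begin{equation}\label{eq:budget}
\|m\|_2^2+\tfrac12\sum_ia_i^2+L\gamma\le z^2 .
\end{equation}
The saving $L\gamma$ will pay for the error of the normal approximation.

\paragraph{Constructing the prior:}
Choose a $(d-2)$-dimensional subspace orthogonal to both $m$ and $M\td$. Let $f_1,\dots,f_{d-2}$ be an orthonormal basis of it that diagonalizes the form $\en{\cdot}^2$, ordered so that $\en{f_i}$ is non-decreasing. Cauchy interlacing gives $\en{f_i}^2\le1/\mu_{i+2}$. With independent uniform signs $\xi_i$, put
\[
\theta=\td+\sum_i\xi_i\sqrt{a_i}\,f_i .
\]
For every choice of signs,
\[
\en{\theta}^2=\en{\td}^2+\sum_ia_i\en{f_i}^2\le1,
\qquad
\|\theta-\ts\|_2^2=\|m\|_2^2+\sum_ia_i .
\]
By~\eqref{eq:energy}, it suffices to show that the least total error against this mixture exceeds $\rho$.

Set $s^2=z^2-L\gamma/2$, and define $t_0>0$ by $t_0^2=s^2-\frac12\sum_ia_i^2$. By~\eqref{eq:budget}, we have $z^2/2\le s^2\le z^2$ and $t_0>\|m\|_2$. Consider the laws
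\[
P=N(0,I_{d-1}),\qquad P'=N(t_0,1)\otimes\bigotimes_{i=1}^{d-2}\tfrac12\big\{N(\sqrt{a_i},1)+N(-\sqrt{a_i},1)\big\}.
\]
After a rotation and the removal of one uninformative coordinate, the null and the mixture form this same pair with $\|m\|_2$ in place of $t_0$. They can be produced from $(P,P')$ by scaling the first coordinate and adding independent noise. So it suffices to bound from below the total error of testing $P$ against $P'$.

\paragraph{Bounding the error:}
Let $\ell=\log(dP'/dP)$ and $\Lambda(t)=\log\E_Pe^{t\ell}$. The following estimate is proved in Appendix~\ref{app:mix}.

\begin{lemma}\label{lem:mix}
For all $t\in[0,1]$, we have $|\Lambda''(t)-s^2|\le C\gamma$. If moreover $\gamma\le cs^2$, then under $e^{t\ell-\Lambda(t)}dP$ the standardized version of $\ell$ is within Kolmogorov distance $C\gamma/s^3$ of $N(0,1)$. The constants do not depend on $L_0$.
\end{lemma}

We can thus take $\delta=C\gamma/z^2$ and $\eta=C\gamma/z^3$ in Lemma~\ref{lem:tilt}. Indeed, $\gamma\le z^2/L$ gives $\gamma/s^2\le2/L_0$, $\delta\le C/L_0$ and $\eta(1+z)\le2C/L_0$, so all the smallness conditions hold for large $L_0$.

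Apply Lemma~\ref{lem:tilt} to $\ell$ under $P$ with $h=t$. Apply it also to $-\ell$ under $P'$ with $h=1-t$; here the cumulant generating function is $h\mapsto\Lambda(1-h)$, and the tilted law is the same. With $s'=(1+C_0\delta)s$, we obtain for every $t\in[0,1]$
\begin{equation}\label{eq:two}
P[\ell\ge\Lambda'(t)]\ge\Pb(ts'+C_0\eta),\qquad P'[\ell\le\Lambda'(t)]\ge\Pb\big((1-t)s'+C_0\eta\big).
\end{equation}
Since $\Lambda(0)=\Lambda(1)=0$, some $t\in(0,1)$ has $\Lambda'(t)=0$. As $\ell$ has no atoms, the two probabilities in~\eqref{eq:two} then add up to the least total error. By convexity of $\Pb$ on $[0,\infty)$, this error is at least $2\Pb((s'+2C_0\eta)/2)$. Finally $s\le z-L\gamma/(4z)$, so for large $L_0$,
\begin{equation}\label{eq:final}
s'+2C_0\eta\le z-\frac{L_0(1+z^{-2})\gamma}{4z}+\frac{C(1+z^{-2})\gamma}{z}<z .
\end{equation}
The least total error therefore exceeds $2\Pb(z/2)=\rho$. \qed

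\subsection{Separately prescribed errors}\label{sec:presc}

Let $z_j=\Pb^{-1}(\rho_j)\ge1/2$ for $j=0,1$, and let $z=z_0+z_1$. For the upper bound, use the threshold $z_0s+Q$ in~\eqref{eq:test}. Inequality~\eqref{eq:margin} becomes
\[
\lambda-z_1p-z_0s\ge\zeta-2z^2-2z\sqrt\zeta\ge\zeta/2-4z^2,
\]
which is at least $2Q$ once $\zeta\ge8z^2+4Q$.

For the lower bound, take $t=z_0/z$ in~\eqref{eq:two}. Since $\min\{t,1-t\}\ge1/(2z)$ and $z\ge1$, both $\eta/t$ and $\eta/(1-t)$ are at most $C\gamma/z$. As in~\eqref{eq:final}, we get $ts'+C_0\eta<z_0$ and $(1-t)s'+C_0\eta<z_1$ for large $L_0$. So a likelihood ratio test has errors larger than $\rho_0$ and $\rho_1$ respectively. By the Neyman--Pearson lemma, no test meets both targets. \qed

\subsection{Proof of Corollary~\ref{cor:rate}}\label{sec:pfrate}

We begin with an observation that applies to every set $K$ in Theorem~\ref{thm:qco}: the bounds
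\begin{equation}\label{eq:weak}
cV-Cz^2\le\eopt^2\le C(V+z^2)
\end{equation}
imply~\eqref{eq:qco}. For the upper bound, combine~\eqref{eq:weak} with $\eopt\le D$. For the lower bound, by~\eqref{eq:trivial} it is enough to show $V\le C\eopt^2$. If $z\le D$, then $z\le\eopt$, and this follows from~\eqref{eq:weak}. If $z>D$, then $\eopt=D$. In that case $V\le D^2$, because for feasible $v$ both of the vectors $\pm(\sqrt{v_i})_i$ lie in the set.

For an ellipse, \eqref{eq:weak} holds by Theorems~\ref{thm:up} and~\ref{thm:low}, since $z\ge1$. Also $\mu_1\le D^2\le4\mu_1$, and $\min\{\mu_1,z^2\}=\min\{R(z)\mu_1,z^2\}$ by~\eqref{eq:Rlow}. Thus
\begin{equation}\label{eq:step}
\eopt^2\asymp V+\min\{R(z)\mu_1,z^2\}.
\end{equation}

Next, put $G(r,q)=\max_k\min\{r\mu_k,q\sqrt k\}$. We claim that $G\le F\le2G$. For the first inequality, take a maximizing $k$, and set $v_i=G/k$ for $i\le k$ and $v_i=0$ otherwise. For the second, let $k\in\{0,\dots,d\}$ be the largest index with $q\sqrt k\le G$. Any feasible $v$ has $\sum_{i\le k}v_i\le q\sqrt k\le G$. If $k<d$, then also $\sum_{i>k}v_i\le r\mu_{k+1}\le G$.

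Concavity gives $R(z/\sqrt2)\ge R(z)/\sqrt2$. Using monotonicity in~\eqref{eq:oneD} for an upper bound, and $t=z/\sqrt2$ for a lower bound, we find $V\asymp G(R(z),z)$. The expression in the corollary lies between the maximum and the sum of $G(R(z),z)$ and $\min\{R(z)\mu_1,z^2\}$. So~\eqref{eq:step} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:sob}}\label{sec:pfsob}

Let $F_\infty\ge F$ be the function $F$ for $d=\infty$. Given real $k>1$ and $\lambda>0$, put $w_j=(1-(j/k)^{2\alpha})_+$, $v=\lambda w$, $r=\sum_jj^{2\alpha}v_j$ and $q=\|v\|_2$. Any $v'$ that is feasible for $F_\infty(r,q)$ satisfies
\[
\sum_jv'_j\le\ip w{v'}+k^{-2\alpha}\sum_jj^{2\alpha}v'_j\le q\|w\|_2+k^{-2\alpha}r,
\]
with equality at $v'=v$. Hence $F_\infty(r,q)=\sum_jv_j$, and $F(r,q)$ has the same value if $d\ge k$. As $k\to\infty$, Riemann sums give
\[
\sum_jv_j\sim\frac{2\alpha\,\lambda k}{2\alpha+1},\qquad
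r\sim\frac{2\alpha\,\lambda k^{2\alpha+1}}{(2\alpha+1)(4\alpha+1)},\qquad
q^2\sim\frac{8\alpha^2\lambda^2k}{(2\alpha+1)(4\alpha+1)} .
\]
The ratio $q/r$ is continuous in $k$ and has order $k^{-2\alpha-1/2}$, so every small positive ratio occurs. Eliminating $\lambda$ and $k$ yields
\begin{equation}\label{eq:Fasy}
F_\infty(r,q)^{4\alpha+1}\sim c_\alpha\,r\,(q^2/2)^{2\alpha}\qquad\text{as }q/r\to0 .
\end{equation}

Let $U$ be the middle expression in~\eqref{eq:sob} without the factor $1+o(1)$. Comparing with $t=z/2$ and using concavity of $R$, we see that a maximizing $t$ has $R(\sigma t)\asymp R(\sigma)$ and $z^2-t^2\asymp1$. This proves the second relation in~\eqref{eq:sob}. Together with~\eqref{eq:Rlow}, it gives $U\gtrsim\sigma^{2-1/(4\alpha+1)}$.

Now use~\eqref{eq:oneD}, with $r=R(\sigma t)$ and $q=\sigma^2\sqrt{2(z^2-t^2)}$. At the maximizing $t$ above, $\sigma^2\lesssim q/r\lesssim\sigma$. So $k\lesssim\sigma^{-4/(4\alpha+1)}=o(d)$, and~\eqref{eq:Fasy} gives $\es^2\ge(1-o(1))U$. Conversely, consider any $t$. If $q\log(1/\sigma)<r$, then $F(r,q)\le(1+o(1))U$ by~\eqref{eq:Fasy}. Otherwise $F(r,q)\le r\le q\log(1/\sigma)=o(U)$. All these estimates are uniform in $\ts$ and $t$. Since $\sigma^2=o(U)$, the result follows from~\eqref{eq:main}. \qed

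\subsection{Proof of Corollary~\ref{cor:bdry}}\label{sec:pfbdry}

\paragraph{Part (a):}
We have $1-\en{\ts+m}^2=-2\ip{M\ts}{m}-\en{m}^2$. Cauchy--Schwarz, together with the choice $m=-tM\ts/\|M\ts\|_2$, shows that $R(t)=2t\|M\ts\|_2+O(t^2)$. The function $t(z^2-t^2)^{2\alpha}$ is maximized at $t=z/\sqrt{4\alpha+1}$, and substituting in~\eqref{eq:sob} gives the formula. No null has a smaller order, because $R(\sigma)\ge\sigma$ for $\sigma\le1$ by~\eqref{eq:Rlow}.

\paragraph{Part (b):}
Let $\Pi$ have rank $k$, and put $t=\sigma k^{1/4}$. The law of $\|\Pi(y-\ts)\|_2$ depends on $\theta$ only through $\|\Pi\Delta\|_2$. So it is unchanged if $\Pi\Delta$ is replaced by a random vector with independent, symmetric coordinates $\pm\|\Pi\Delta\|_2/\sqrt k$ in the range of $\Pi$. If $\|\Pi\Delta\|_2\le t$, this mixture has $S_2\le\cosh^k(k^{-1/2})\le e^{1/2}$, and by~\eqref{eq:chi} the test has total error at least $0.59$ against $\theta$.

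Put $k_0=\sigma^{-4/(8\alpha+1)}$ and $\epsilon_0=\sigma k_0^{1/4}=k_0^{-2\alpha}$. For small $\sigma$ we have $\epsilon_0\le1$ and $d\ge k_0+2$. It suffices to find $\theta\in\El$ with $\|\Pi\Delta\|_2\le t$ and $\|\Delta\|_2^2\ge9^{-\alpha}\epsilon_0^2$.

If $k\ge k_0$, take $\Delta=-\epsilon_0e_1$. If $k<k_0$, choose a unit vector $f\in\ker\Pi$ in the span of $e_2,\dots,e_{k+2}$, and take $\Delta=-te_1+\sqrt{t\mu_{k+2}}\,f$. Then $\en{\theta}^2\le(1-t)^2+t\le1$ and $\|\Pi\Delta\|_2\le t$, while
\[
\|\Delta\|_2^2\ge t(k+2)^{-2\alpha}\ge9^{-\alpha}\sigma k^{1/4-2\alpha}\ge9^{-\alpha}\sigma k_0^{1/4-2\alpha}=9^{-\alpha}\epsilon_0^2 .
\]
This proves the bound on $\elpt$, and the bound on the ratio follows from part (a). \qed

\subsection{Proof of Theorem~\ref{thm:qco}}\label{sec:pfqco}

By Section~\ref{sec:pfrate}, it suffices to prove~\eqref{eq:weak}. Along with any point $\theta$, the set $K$ contains the box $\prod_i[-|\theta_i|,|\theta_i|]$. Hence $K^2$ is closed under decreasing coordinates within $\R^d_+$. It follows that
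\[
\mathcal C=\{(m,v):\ v\ge0,\ (\ts+m)^2+v\in K^2\}
\]
is compact and convex, contains the origin, and is closed under setting entries of $v$ to zero.

\subsubsection{Proof of upper bound}

Let $N(m,v)=(\|m\|_2^2+\|v\|_2^2/2)^{1/2}$. Scaling a point of $\mathcal C$ towards the origin until it is feasible shows that $\sum_iv_i\le V+(V/z)N(m,v)$ on $\mathcal C$. The dual norm of $N$ is $(\|b\|_2^2+2\|w\|_2^2)^{1/2}$. By the minimax theorem, there is a single pair $(b,w)$ of dual norm at most $V/z$ such that
\[
\sum_i(1-w_i)v_i\le V+\ip bm\qquad\text{for all }(m,v)\in\mathcal C .
\]
We may truncate each $w_i$ to $[0,1]$. Raising a negative entry to zero only decreases the left side. For the entries above one, apply the inequality with the corresponding $v_i$ set to zero.

For $\theta\in K$, the pair $(\Delta/2,\Delta^2/4)$ lies in $\mathcal C$, because $(\ts+\Delta/2)^2+\Delta^2/4=((\ts)^2+\theta^2)/2$. Hence $\sum_i(1-w_i)\Delta_i^2\le4V+\ip{2b}{\Delta}$. Lemma~\ref{lem:cert}, with $m=0$, gives $\eopt^2\le6V+Cz^2$.

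\subsubsection{Proof of lower bound}

We may assume that $V\ge800z^2$. As in the estimation argument of~\cite{DLM}, we work inside an inscribed box. Let $(m,v)$ be optimal, and reflect coordinates so that $\td=\ts+m\ge0$. Put $a_i=\min\{v_i,1\}$ and $r_i=((\td_i)^2+a_i)^{1/2}$. Then $\prod_i[-r_i,r_i]\subset K$, and $\sum_ia_i\ge V-\|v\|_2^2\ge V/2$. Define independent variables $\xi_i$ as follows.
\begin{itemize}
\item If $r_i+\td_i\le1$, let $\td_i+\xi_i$ take the values $\pm r_i$ and have mean $\td_i$.
\item Otherwise, let $\xi_i=-1$ with probability $a_i$, and $\xi_i=0$ with probability $1-a_i$.
\end{itemize}
In both cases $|\td_i+\xi_i|\le r_i$, $|\xi_i|\le1$, $\E\xi_i^2=a_i$ and $|\E\xi_i|\le a_i$. Put $\Delta=\beta(m+\xi)$ with $\beta=1/20$. By convexity, $\ts+\Delta\in K$.

Let primes denote an independent copy. Hoeffding's lemma and the bound $e^t\le1+t+t^2$ for $|t|\le1$ give, respectively,
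\[
\E e^{2\beta^2\ip m\xi}\le e^{2\beta^2\|m\|_2\|a\|_2+2\beta^4\|m\|_2^2},
\qquad
\E e^{2\beta^2\ip{\xi}{\xi'}}\le e^{(2\beta^2+4\beta^4)\|a\|_2^2}.
\]
By Cauchy--Schwarz and $\|m\|_2^2+\|a\|_2^2\le2z^2$,
\[
\E e^{\ip{\Delta}{\Delta'}}\le e^{\beta^2\|m\|_2^2}\ \E e^{2\beta^2\ip m\xi}\ \big(\E e^{2\beta^2\ip{\xi}{\xi'}}\big)^{1/2}\le e^{5\beta^2z^2}=e^{z^2/80}.
\]
The variable $\|\xi\|_2^2$ has mean $\sum_ia_i\ge V/2\ge400$, and its variance is at most its mean. By Chebyshev's inequality, $\|\xi\|_2^2\ge V/4$ with probability at least $0.99$. Condition the prior on this event. Then $\|\Delta\|_2\ge\beta(\sqrt V/2-z)\ge\sqrt V/80$, and the mixture has
\[
S_2\le0.99^{-2}\,\E e^{\ip{\Delta}{\Delta'}}\le1.03\,e^{z^2/80}.
\]
If $z\le4$, the first bound in~\eqref{eq:chi} exceeds $1/2\ge\rho$. If $z>4$, the second exceeds $e^{-z^2/8}\ge\rho$. Hence $\eopt^2\ge V/6400$. \qed

\section{Discussion}

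We have determined the squared local testing radius in an ellipse up to a term of the order of the squared two-point radius. The null vector enters only through the slack function on $[0,\sigma z]$. This explains the gap with projection tests. A chi-squared statistic with $k$ degrees of freedom overlooks an inward step of length $\sigma k^{1/4}$, whereas a linear statistic detects one of length of order $\sigma$.

For general quadratically convex orthosymmetric sets we obtain the rate, but we make no claim about the sharp constant. It would be interesting to identify the sets, beyond ellipses, for which the additive bound~\eqref{eq:main} holds at every null.

\appendix

\section{Proof of Lemma~\ref{lem:tilt}}\label{app:tilt}

Let $\phi$ be the standard normal density and $H=\phi/\Pb=-(\log\Pb)'$. We use the standard facts that $H$ is positive and increasing, and that $t\le H(t)\le1+t$ for $t\ge0$. For $g\sim N(0,1)$ and $t\ge0$, put
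\[
J(t)=\E\big[e^{-tg}\mathbf 1\{g\ge0\}\big]=e^{t^2/2}\,\Pb(t)=\frac1{\sqrt{2\pi}\,H(t)} .
\]
Then $J(t)\ge c/(1+t)$ and $|(\log J)'(t)|=H(t)-t\le1$.

Write $u=hs$ and $u_h=h\sqrt{\Lambda''(h)}$, and let $Z$ be the standardized variable in (ii). Changing measure gives
\[
\Prob[S\ge\Lambda'(h)]=e^{-I}\,\E_h\big[e^{-u_hZ}\mathbf 1\{Z\ge0\}\big],
\qquad I=h\Lambda'(h)-\Lambda(h)=\int_0^ht\Lambda''(t)\,dt .
\]
By (i), $|I-u^2/2|\le\delta u^2/2$ and $|u_h-u|\le\delta u$. The function of $Z$ in the expectation has total variation at most $2$, so by (ii) the expectation is within $2\eta$ of $J(u_h)$. For small $c_0$ we have $2\eta\le J(u_h)/2$, and therefore
\[
\big|\log\Prob[S\ge\Lambda'(h)]-\log\Pb(u)\big|\le\delta u^2/2+\delta u+C\eta(1+u)\le C'(1+u)(\delta u+\eta).
\]
On $[u/2-1,\infty)$ we have $H\ge c'(1+u)$. Set $C_0=C'/c'$, and reduce $c_0$ so that $C_0c_0\le1/2$. The points $u\pm C_0(\delta u+\eta)$ then lie in this half-line. Moving from $u$ to either of them changes $\log\Pb$ by at least $C'(1+u)(\delta u+\eta)$, which proves the lemma. \qed

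\section{Proof of Lemma~\ref{lem:quant}}\label{app:quant}

We may assume $s>0$. After a rotation, $S=\sum_i\{w_i(g_i^2-1)+a_ig_i\}$ with $|w_i|\le1$. The variable $-S$ has the same form, so it suffices to treat $S$.

\paragraph{Normal approximation:}
We follow the Stein argument of Nourdin and Peccati~\cite{NP}. For Lipschitz $f$, Gaussian integration by parts gives $\E[Sf(S)]=\E[\Gamma f'(S)]$, where
\[
\Gamma=\sum_i(w_ig_i+a_i)(2w_ig_i+a_i).
\]
The variable $\Gamma$ has mean $s^2$ and variance $\sum_i(8w_i^4+9w_i^2a_i^2)\le9\|w\|_\infty^2s^2$. The bounded solution of Stein's equation for the indicator of a half-line is $1$-Lipschitz. So the Kolmogorov distance from $S/s$ to $N(0,1)$ is at most
\begin{equation}\label{eq:stein}
\E|1-\Gamma/s^2|\le3\|w\|_\infty/s .
\end{equation}

\paragraph{Tilting:}
For $0\le h\le1/4$, the cumulant generating function of $S$ satisfies
\[
\Lambda''(h)=\sum_i\Big\{\frac{2w_i^2}{(1-2hw_i)^2}+\frac{a_i^2}{(1-2hw_i)^3}\Big\}.
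\]
Hence $\Lambda''(h)\asymp s^2$, $|\Lambda''(h)-s^2|\le Chs^2$ and $\Lambda'(h)\le hs^2+Ch^2s^2$. Under the tilted law, the $g_i$ are independent Gaussians with variances $(1-2hw_i)^{-1}$. So $S-\Lambda'(h)$ is again of the above form, with quadratic coefficients bounded by $2$, and~\eqref{eq:stein} allows $\eta=C/s$. Lemma~\ref{lem:tilt} with $h=u/s$ now gives universal $c_2,C_2>0$ such that
\begin{equation}\label{eq:mod}
\Prob[S\ge su+C_2u^2]\le\Pb\big(u-C_2(1+u^2)/s\big)\qquad\text{whenever }u\ge0\text{ and }1+u\le c_2s .
\end{equation}

Let $c_3=\min\{c_2/2,\,1/(8C_2)\}$. If $1+t\le c_3s$, take $u=t+8C_2(1+t^2)/s$. Then $1+u\le2(1+t)\le c_2s$ and $1+u^2\le8(1+t^2)$. So~\eqref{eq:mod} gives $\Prob[S\ge st+16C_2(1+t^2)]\le\Pb(t)$.

If instead $1+t>c_3s$, then $\Lambda(1/4)\le Cs^2\le C(1+t^2)$. Markov's inequality gives
\[
\Prob[S\ge C_1(1+t^2)]\le\exp\{(C-C_1/4)(1+t^2)\},
\]
which is at most $\Pb(t)$ for large $C_1$. \qed

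\section{Proof of Lemma~\ref{lem:mix}}\label{app:mix}

Up to an additive constant, $\ell=t_0x_0+\sum_i\ell_i$ with $\ell_i=\log\cosh(\sqrt{a_i}\,x_i)$. Under the tilted law the coordinates are independent, and $t_0x_0$ is Gaussian with variance $t_0^2$. The density of $x_i$ with respect to $N(0,1)$ is $\cosh^t(\sqrt{a_i}\,x)/Z_i$, where $1\le Z_i\le e^{a_i/2}$. Since $t,a_i\in[0,1]$, we have $1\le\cosh^t(\sqrt{a_i}\,x)\le1+a_ix^2e^{|x|}$. So this density differs from $1$ by at most $a_i(1+x^2e^{|x|})$. Moreover
\[
\max\{0,\ a_ix_i^2/2-a_i^2x_i^4/12\}\le\ell_i\le a_ix_i^2/2 .
\]
The tilted moments therefore satisfy, with universal constants,
\[
\E_t\ell_i=a_i/2+O(a_i^2),\qquad\E_t\ell_i^2=3a_i^2/4+O(a_i^3),\qquad\E_t\ell_i^3=O(a_i^3).
\]
Thus $\ell_i$ has variance $a_i^2/2+O(a_i^3)$, and summing gives $\Lambda''(t)=s^2+O(\gamma)$.

For a standardized sum of independent variables, the Berry--Esseen theorem bounds the Kolmogorov distance to $N(0,1)$ by $C$ times the sum of the third absolute central moments, divided by the cube of the standard deviation. The $\ell_i$ contribute $O(\gamma)$ to this sum. The contribution of the Gaussian term tends to zero when it is split into many independent pieces of equal variance. If $\gamma\le cs^2$, then $\Lambda''(t)\ge s^2/2$, and the bound $C\gamma/s^3$ follows. \qed

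\end{document}
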